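\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\F{{\cal F}}
\def\L{{\cal L}}
\def\O{{\cal O}}
\def\oV{\overline{V}}
\def\oZ{\overline{Z}}
\def\lahe{\lambda_{\rm het}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\begin{document}

\title{A short stability analysis of slow fronts and pulses in singularly perturbed 2-component reaction-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Slow patterns are traveling waves of a singularly perturbed reaction-diffusion system whose profiles never leave a slow manifold. Doelman's main stability theorem for these patterns has a part on fronts and a part on nearly heteroclinic pulses, and was derived by expanding eigenfunctions down to order $\eps^2|\log\eps|$. We settle both parts by short arguments that avoid these expansions, and find that the result needs correcting. For fronts, we obtain the critical eigenvalue by differentiating the existence problem with respect to the speed. Its sign decides stability, provided that the reduced spectral problem has no non-real eigenvalues in the closed right half-plane. An example shows that this proviso, which is absent from the original, cannot be dropped. For pulses, an exact reduction to a scalar equation and a shooting argument show that there is always a positive eigenvalue. The pulse part of the theorem is true, but only because its hypotheses exclude each other.
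\end{abstract}

\section{Introduction}

This paper is about the spectral stability of fronts and pulses in the system
\begin{equation}\label{e:RDE}
\left\{
\begin{array}{rcl}
\tau U_t &=& U_{xx}+F(U,V;\mu)\\
V_t &=& \eps^{-2}V_{xx}+G(U,V;\mu)
\end{array}\right.
\end{equation}
where $x\in\RR$, $0<\eps\ll1$, $\tau>0$, $\mu\in\RR^m$ and $R=(F,G)$ is smooth. A wave $Z=(u,v)$ with speed $c=\O(1)$, as a function of $X=\eps(x-ct)$, solves
\begin{equation}\label{e:wave}
\F(Z):=DZ''+s\Theta Z'+R(Z)=0,\qquad s=\eps c,\quad D=\diag(\eps^2,1),\quad \Theta=\diag(\tau,1).
\end{equation}
Let $\L=D\partial^2+s\Theta\partial+R'(Z)$. The spectrum of the wave consists of the $\la$ for which $\la\Theta-\L:H^2\to L^2$ is not invertible. It contains every $\la$ that admits a nontrivial bounded solution. The wave is unstable if it has spectrum in $\re\la>0$, and stable otherwise.

We work under the standing assumptions of Doelman \cite{Doe}.
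\begin{itemize}
\item[(A1)] On an interval $[\oV_-,\oV_+]$ we have $F(f(v),v)=0$ and $F_u(f(v),v)<-\kappa<0$. The potential $W$, defined by $W'(v)=-G(f(v),v)$, has non-degenerate minima at $\oV_\pm$. Its only critical point in between is a non-degenerate maximum $\oV_c$.
\item[(A2)] $F_u+\tau G_v<0$ at the background states $\oZ_\pm=(f(\oV_\pm),\oV_\pm)$.
\end{itemize}
For $\eps=0$ the first row of the eigenvalue problem is algebraic. Eliminating it leaves $\bar v''=Q\bar v$, with
\begin{equation}\label{d:Q}
Q(v,\la)=\la-G_v-\frac{F_vG_u}{\tau\la-F_u}=W''(v)+\la g(v)+\la^2g_2(v)+\O(\la^3).
\end{equation}
Here $g=1+\tau F_vG_u/F_u^2$ and $g_2=\tau^2F_vG_u/F_u^3$, with all derivatives taken at $(f(v),v)$. For $v=\oV_\pm$ and $k\in\RR$, the polynomial
\[
(\tau\la-F_u)(Q+k^2)=\tau\la^2+(\tau k^2-F_u-\tau G_v)\la-F_u(W''+k^2)
\]
has positive coefficients. Therefore
\begin{equation}\label{e:ends}
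Q(\oV_\pm,\la)\notin(-\infty,0]\qquad\text{for }\re\la\ge0.
\end{equation}

Except in section \ref{ss:pulses} we assume, like the main theorem of \cite{Doe}, that $W(\oV_-)=W(\oV_+)$ for all $\mu$. Then $v''=W'(v)$ has an increasing heteroclinic solution $v_*$ with $v_*(0)=\oV_c$. We write
\[
Z_*=(f(v_*),v_*),\qquad \phi=v_*'>0,\qquad T(\la)=-\partial^2+Q(v_*,\la),\qquad M(\mu)=\int g(v_*)\phi^2\,dX,
\]
and note that $T(0)\phi=0$. The traveling patterns live near a parameter $\mu_*$ with $M(\mu_*)=0$. Unless we say otherwise, $Z_*$, $\phi$ and $T$ are taken at $\mu_*$. Since $M=0$ there, $T(0)v_1=g\phi$ has a unique solution $v_1\in H^2$ with $v_1(0)=0$. We put
\begin{equation}\label{d:N}
N=\int (gv_1-g_2\phi)\phi\,dX.
\end{equation}
In \cite{Doe}, $M$ and $N$ are called $M_*$ and $\hat N_{2\la\la}$.

For $\rho\ge0$, let $\la_0^*(\rho)>\la_1^*(\rho)>\dots$ be the discrete eigenvalues of the self-adjoint operator $\rho/\tau-T(\rho/\tau)$, wherever they exist. The main theorem of \cite{Doe} is Theorem 3.11; we refer throughout to the arXiv version of May 2021. It assumes $N\neq0$ and the \emph{slope condition}
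\begin{equation}\tag{S}
(\la_0^*)'(0)=\tfrac1\tau,\qquad (\la_0^*)'(\rho)<\tfrac1\tau\ \ (\rho>0),\qquad (\la_j^*)'(\rho)\le\tfrac1\tau\ \ (j\ge1,\ \rho\ge0),
\end{equation}
and it makes two assertions.
\begin{itemize}
\item[(I)] A traveling front is stable if its nontrivial small eigenvalue $\lahe$ is negative.
\item[(II)] A nearly heteroclinic traveling pulse is stable if its three nontrivial small eigenvalues satisfy certain conditions that place them in the left half-plane. As the theorem itself records, these conditions require $N>0$.
\end{itemize}

We decide both assertions. Assertion (II) holds because it has no instances: (S) forces $N\le0$ (Corollary \ref{c:II}). No other choice of hypotheses would produce stable pulses, since \emph{every slow pulse is unstable} (Theorem \ref{t:pulses}). This contradicts the conclusion, drawn in \cite{Doe}, that nearly heteroclinic pulses may be stable.

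In Theorem \ref{t:fronts} we prove (I), including the formula for $\lahe$, under one additional condition:
\begin{equation}\tag{C}
T(\la)\text{ is injective for all non-real $\la$ with }\re\la\ge0.
\end{equation}
Away from the imaginary axis, (C) is necessary for stability. It does not follow from (S), and (I) is false without it (Theorem \ref{t:examples}; see also Remark \ref{r:literal}).

The simplification has two sources. First, the eigenvalue problem of a slow pulse is \emph{exactly} equivalent to a real scalar second order equation. It then suffices to know that $v'$ changes sign, and the passage of the pulse near $\oV_+$, which causes all logarithmic terms in \cite{Doe}, need not be resolved. Second, $\lahe$ is essentially the derivative of the equation that selects the speed of the front, so the eigenvalue problem need not be expanded in $\eps$. Our proofs use no result of \cite{Doe}.

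\begin{remark}\rm
The operators $T(\la)$, and the idea of following their spectrum along the real $\la$-axis, are from \cite{Doe}. Lemma \ref{l:scalar} is a form of the Riccati transformation of Chang \cite{Cha}, which was applied to spectral problems of singularly perturbed patterns in \cite{dRDR}. The instability of pulses through a sign change of $v'$ is classical for scalar equations \cite{KP}; see \cite{Betal} for gradient systems. Lemma \ref{l:border} uses the familiar device of bordering an operator \cite{SZ}. The relation between the spectrum near $0$ and the speed derivative of the existence condition goes back to Evans \cite{Eva}. For fronts with several critical eigenvalues in other systems we refer to \cite{CHR,EIK}, and for fronts of (\ref{e:RDE}) with a fast jump to \cite{Cetal}. We know of no other proof or correction of Doelman's theorem.
\end{remark}

\begin{remark}\label{r:tools}\rm
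We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2$, and use the following textbook facts \cite{KP,Kat,PW}.

(a) Let $p,r,\omega$ be real, bounded and continuous, with $\inf r>0$. Then $-w''-pw'+rw=\omega$ has a unique bounded solution on $\RR$, and also on a half-line if the boundary value is given. Bounded solutions obey the comparison principle, and $w,w'$ are bounded by a constant times the data. The constant depends only on $\inf r$ and on bounds for $p$ and $r$.

(b) If $q$ is continuous with limits $q_\pm\notin(-\infty,0]$, then $-\partial^2+q:H^2\to L^2$ is Fredholm of index $0$. For real $q$ its essential spectrum is $[\min q_\pm,\infty)$, the eigenvalues below it are simple, and one with a positive eigenfunction is the lowest.

(c) Isolated simple eigenvalues of an analytic family are analytic, as are their eigenfunctions. An analytic Fredholm family on a domain that is invertible somewhere is invertible off a discrete set.
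\end{remark}

\section{Existence}\label{s:Ex}

Let $\mu=\mu_*+\eps\mu_1$ and $\tilde\mu_1=\nabla M(\mu_*)\cdot\mu_1$. A \emph{slow front} is a family of solutions of (\ref{e:wave}) with
\[
c=c_0+\O(\eps),\qquad Z(\pm\infty)=\oZ_\pm(\mu),\qquad v(0)=\oV_c(\mu),\qquad \|Z-Z_*\|_\infty\to0\quad(\eps\to0).
\]
This includes the fronts of \cite[Theorem 2.6(ii)]{Doe}. By (A1) the limits are hyperbolic equilibria of (\ref{e:wave}), so they are approached exponentially. One linear estimate will serve both the existence and the stability problem.

\subsection{Eliminating the fast component}

Let $K=D\partial^2+s\Theta\partial+J(X)$, with $c$ bounded and $J=(J_{ij})$ real, and suppose that $\eta=\eps+\|J-R'(Z_*;\mu_*)\|_\infty$ is sufficiently small. Put $\chi=\phi/\|\phi\|^2$ and $\Xi=(0,\chi)$.

\begin{lemma}\label{l:border}
{\bf (i)} For $\re\la>-\kappa/(2\tau)$, the first diagonal entry of $\la\Theta-K$ is invertible. The Schur complement $T_\eps(\la):H^2\to L^2$ is analytic in $\la$, and $T_\eps(\la)=T(\la)+\O(\eta)$ in norm, locally uniformly in $\la$.

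{\bf (ii)} There are $\delta,C>0$ such that for $|\la|\le2\delta$, $\omega\in L^2$ and $\theta\in\CC$, the problem
\begin{equation}\label{e:border}
(\la\Theta-K)Y-E\,\Xi=\omega,\qquad y_2(0)=\theta,
\end{equation}
has a unique solution $Y=(y_1,y_2)\in H^2$, $E\in\CC$. It is analytic in $\la$, and
\begin{equation}\label{e:est}
\eps\|y_1\|_{H^1}+\|y_2\|_{H^2}+|E|\le C(\|\omega\|+|\theta|).
\end{equation}
\end{lemma}

{\bf Proof.} The entry in question is $A=\tau\la-J_{11}-\tau s\partial-\eps^2\partial^2$. It satisfies
\[
\re\langle Aw,w\rangle\ge\tfrac\kappa4\|w\|^2+\eps^2\|w'\|^2 .
\]
So $A^{-1}$ exists, with norm $\O(1)$ on $L^2$ and $\O(1/\eps)$ from $L^2$ to $H^1$. The Schur complement is
\[
T_\eps(\la)=\la-\partial^2-s\partial-J_{22}-J_{21}A^{-1}J_{12}.
\]
With $h_*=F_v/(\tau\la-F_u)$ evaluated at $Z_*$, we have $\|J_{12}w-A(h_*w)\|\le C\eta\|w\|_{H^2}$. Applying $A^{-1}$ gives (i).

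Substitution of $y_1=A^{-1}(J_{12}y_2+\omega_1)$ turns (\ref{e:border}) into
\[
T_\eps(\la)y_2-E\chi=\omega_2+J_{21}A^{-1}\omega_1,\qquad y_2(0)=\theta.
\]
With $T(0)$ in place of $T_\eps(\la)$, the left hand sides define an isomorphism $H^2\times\CC\to L^2\times\CC$, because $T(0)$ has kernel $\CC\phi$ and range $\phi^\perp$, and $\phi(0)\ne0$. Now (ii) follows from (i) by a Neumann series. \hfill$\Box$

\subsection{The traveling fronts}

We approximate the front by a Taylor polynomial in $(s,\eps)$. In this paragraph only, $Z_*=(u_*,v_*)$ and $\phi$ are taken at $\mu$, while $\Xi$ remains fixed. Set
\[
\hat Z=Z_*+sZ_1+s^2Z_2+\eps^2Z_3,\qquad \beta=m_1s+m_2s^2+m_3\eps^2,
\]
and require that $\F(\hat Z)=\beta\,\Xi$ up to terms of degree 3. With $\L_0=\diag(0,\partial^2)+R'(Z_*)$, this means $\L_0Z_j+\Omega_j=m_j\Xi$, where
\[
\Omega_1=\Theta Z_*',\qquad \Omega_2=\Theta Z_1'+\tfrac12R''(Z_*)[Z_1,Z_1],\qquad \Omega_3=(u_*'',0).
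\]
The first rows are algebraic. Hence the isomorphism in the last proof gives unique $m_j$ and $Z_j=(u_j,v_j)$ with $v_j(0)=0$. The $Z_j$ lie in every $H^k$ and depend smoothly on $\mu$. Pairing with the null vector $\Psi=(-G_u\phi/F_u,\phi)$ of the adjoint of $\L_0$ gives $m_j\langle\Xi,\Psi\rangle=\langle\Omega_j,\Psi\rangle$. Here $\langle\Xi,\Psi\rangle=1+\O(\eps)$ and $\langle\Omega_1,\Psi\rangle=M(\mu)$.

Let $M_{2cc}=\langle\Omega_2,\Psi\rangle$ and $M_2=\langle\Omega_3,\Psi\rangle$, both at $\mu_*$, and put
\[
P(c)=M_{2cc}c^2+\tilde\mu_1c+M_2 .
\]
At $s=\eps c$ we then have $\beta=\eps^2P(c)+\O(\eps^3)$ and $\partial_s\beta=\eps P'(c)+\O(\eps^2)$. The residual $\F(\hat Z)-\beta\,\Xi$ is a smooth $L^2$-valued function of $(s,\eps)$ without terms of degree at most 2. Thus
\begin{equation}\label{e:res}
\F(\hat Z)-\beta\,\Xi=\O(\eps^3),\qquad \frac{d}{ds}\bigl(\F(\hat Z)-\beta\,\Xi\bigr)=\O(\eps^2)\qquad\text{in }L^2.
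\end{equation}

\begin{lemma}\label{l:front}
{\bf (i)} Every slow front satisfies $P(c_0)=0$, $\|Z-Z_*\|_\infty=\O(\eps)$ and $v'(0)=\phi(0)+\O(\eps)$. Moreover, $\zeta=\partial_s\hat Z$ satisfies $\zeta_2(0)=0$ and
\begin{equation}\label{e:speed}
\L\zeta+\Theta Z'=\eps P'(c_0)\,\Xi+\O(\eps^2)\qquad\text{in }L^2.
\end{equation}
{\bf (ii)} For each simple real root $c_0$ of $P$ there is a slow front.
\end{lemma}

{\bf Proof.} (i) Put $Y=Z-\hat Z$ and $J=\int_0^1R'(\hat Z+tY)\,dt$. Then $0=\F(\hat Z)+KY$, so $(Y,\beta)$ solves (\ref{e:border}) with $\la=\theta=0$ and $\omega=\O(\eps^3)$. By (\ref{e:est}),
\[
\|Y\|_{H^1}=\O(\eps^2),\qquad \|y_2\|_{H^2}+|\beta|=\O(\eps^3),
\]
which proves the first three claims. The second estimate in (\ref{e:res}) is (\ref{e:speed}) with $\hat Z$ in place of $Z$, and replacing $\hat Z$ by $Z$ costs $\O(\eps^2)$.

(ii) For $c$ near $c_0$ we solve $\F(\hat Z+Y)=(\beta-E)\Xi$ with $y_2(0)=0$. This is (\ref{e:border}) with $J=R'(\hat Z)$, $\la=\theta=0$ and $\omega=\O(\eps^3)+\O(|Y|^2)$. By (\ref{e:est}) it defines a contraction, with constant $\O(\eps)$, on a ball $\|Y\|_{H^1}\le C\eps^2$. At the fixed point, $\beta-E=\eps^2(P(c)+\O(\eps))$ is continuous in $c$. It therefore vanishes at some $c=c_0+\O(\eps)$. \hfill$\Box$

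\begin{remark}\rm
$P(c_0)=0$ is the speed equation of \cite{Doe}, where the coefficients are called $\tilde M_{2cc}$ and $\tilde M_2$. The integral printed there for $\tilde M_{2cc}$ has minus signs at its $\tilde v_{1,X}$ and $\tilde v_1^2$ terms, whereas expanding the slow flow gives plus signs. We regard these as misprints.
\end{remark}

\section{Stability}

\subsection{The instability of all slow pulses}\label{ss:pulses}

Here the wells of $W$ may have any depths, and $\mu$ ranges over a compact set on which (A1) and (A2) hold. Fix $C_0>0$. A \emph{slow pulse} is a non-constant solution of (\ref{e:wave}) that is homoclinic to $\oZ_-$ or to $\oZ_+$ and satisfies
\[
v\in[\oV_-,\oV_+],\qquad |c|+|Z'|\le C_0,\qquad |u-f(v)|\le C_0\eps .
\]
For suitable $C_0$ this includes all standing and traveling pulses of \cite{Doe}, since these lie on the slow manifold.

\begin{theorem}\label{t:pulses}
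For $\eps$ sufficiently small, every slow pulse has a real eigenvalue $\la>0$.
\end{theorem}

With coefficients evaluated along the pulse, the eigenvalue problem reads
\begin{equation}\label{e:evp}
A\bar u=F_v\bar v,\qquad \bar v''+s\bar v'=(\la-G_v)\bar v-G_u\bar u,\qquad A=\tau\la-F_u-\tau s\partial-\eps^2\partial^2 .
\end{equation}
Choose $\Lambda>0$ such that $Q(v,\Lambda)\ge2$ for all $v\in[\oV_-,\oV_+]$.

\begin{lemma}\label{l:scalar}
For $\la\in[0,\Lambda]$ there is a bounded real row vector $h=(h_1,h_2)(X)$, continuous in $\la$ in the supremum norm, with the following property. The bounded solutions of (\ref{e:evp}) are precisely the pairs $(h_1\bar v+h_2\bar v',\bar v)$ in which $\bar v$ is a bounded solution of
\begin{equation}\label{e:scalar}
\bar v''+p\bar v'=r\bar v,\qquad p=s+G_uh_2,\quad r=\la-G_v-G_uh_1.
\end{equation}
Moreover, $p=\O(\eps)$ and $r=Q(v(X),\la)+\O(\eps)$, uniformly in $X$ and $\la$.
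\end{lemma}

{\bf Proof.} Write $y=(\bar v,\bar v')^T$ and $\bar u=hy+w$. The second equation of (\ref{e:evp}) becomes
\[
y'=By-\begin{pmatrix}0\\G_uw\end{pmatrix},\qquad B=\begin{pmatrix}0&1\\ r&-p\end{pmatrix}.
\]
Using this to differentiate $\bar u$ twice, we bring the first equation into the form
\begin{equation}\label{e:split}
\bigl[Ah-(F_v,0)-\Phi(h)\bigr]y+Aw+\Gamma w=0,
\end{equation}
where
\begin{align*}
\Phi(h)&=\tau s\,hB+\eps^2(2h'B+hB'+hB^2),\\
\Gamma w&=\tau s\,G_uh_2w+\eps^2\bigl[(G_uh_2w)'+G_u(h'+hB)_2w\bigr].
\end{align*}
We use the norm $|h|_\eps=\|h\|_\infty+\eps\|h'\|_\infty$. Remark \ref{r:tools}(a), applied in the variable $X/\eps$, gives $|A^{-1}\omega|_\eps\le C\|\omega\|_\infty$. Further, $\Phi(h)$ is $\eps$ times a polynomial in $h$ and $\eps h'$ with bounded coefficients. Hence
\[
h\mapsto A^{-1}\bigl[(F_v,0)+\Phi(h)\bigr]
\]
is a contraction on a fixed large ball, uniformly in $\la$. Its fixed point is continuous in $\la$ and makes the bracket in (\ref{e:split}) vanish.

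What remains is $Aw=-\Gamma w$. A bounded solution of (\ref{e:evp}) has bounded first and second derivatives, so $|w|_\eps<\infty$. Since $\|\Gamma w\|_\infty\le C\eps|w|_\eps$, it follows that $w=0$. Conversely, $w=0$ and (\ref{e:scalar}) imply (\ref{e:evp}).

Finally, let $h_0=F_v/(\tau\la-F_u)$, evaluated at $(f(v(X)),v(X))$. As $v'$ and $v''$ are uniformly bounded, $Ah_0=F_v(Z)+\O(\eps)$. So $h=(h_0,0)+\O(\eps)$, which gives the estimates on $p$ and $r$. \hfill$\Box$

{\bf Proof of Theorem \ref{t:pulses}.} By Lemma \ref{l:scalar}, $r\ge1$ on $\RR$ when $\la=\Lambda$. By (\ref{e:ends}) there are $r_0,X_1>0$ such that $r\ge r_0$ for $|X|\ge X_1$ and all $\la\in[0,\Lambda]$. The number $X_1$ depends on the pulse, and its size is irrelevant.

Let $\psi_\la$ be the solution of (\ref{e:scalar}) that is bounded on $(-\infty,-X_1]$ and has $\psi_\la(-X_1)=1$. By Remark \ref{r:tools}(a) it is unique and depends continuously on $\la$ in $C^1_{\rm loc}$. On that half-line, comparison gives $0\le\psi_\la\le e^{\gamma(X+X_1)}$ for small $\gamma>0$. In particular $\psi_\la'(-X_1)>0$. From $(e^{\int p}\psi_\la')'=e^{\int p}r\psi_\la$ we also see that
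\begin{equation}\label{e:pos}
\text{once $\psi_\la>0$ and $\psi_\la'>0$, both stay positive for as long as $r>0$.}
\end{equation}
Consider the sets
\begin{align*}
I_-&=\{\la:\ \psi_\la\text{ takes a negative value}\},\\
I_+&=\{\la:\ \psi_\la>0\text{ on }[-X_1,X_2]\text{ and }\psi_\la'(X_2)>0\text{ for some }X_2\ge X_1\}.
\end{align*}
Both are open in $[0,\Lambda]$. By (\ref{e:pos}) they are disjoint and $\Lambda\in I_+$. At $\la=0$, $Z'$ is a nontrivial bounded solution of (\ref{e:evp}), so by Lemma \ref{l:scalar} the function $v'$ is a nonzero multiple of $\psi_0$. Since $\int v'\,dX=0$, we have $0\in I_-$.

As $[0,\Lambda]$ is connected, some $\la\in(0,\Lambda)$ lies in neither set. For this $\la$ we have $\psi_\la\ge0$, hence $\psi_\la>0$ because it has no double zero, and hence $\psi_\la'\le0$ on $[X_1,\infty)$. So $\psi_\la$ is bounded, and by comparison it decays exponentially at both ends. Lemma \ref{l:scalar} turns it into an eigenfunction of (\ref{e:evp}). \hfill$\Box$

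\subsection{The slope condition and the nearly heteroclinic pulses}

For real $\la\ge0$, let $\sigma(\la)$ be the bottom of the spectrum of $T(\la)$. It is continuous, it vanishes at $0$, and it is positive for large $\la$. By (\ref{e:ends}) the essential spectrum is positive. Near each of its zeros, $\sigma(\la)$ is therefore the simple eigenvalue $\la-\la_0^*(\tau\la)$.

\begin{lemma}\label{l:slope}
We have $\|\phi\|^2\sigma(\la)=-N\la^2+\O(\la^3)$, that is,
\[
N=\tfrac12\tau^2\|\phi\|^2(\la_0^*)''(0).
\]
If {\rm(S)} holds, then $\sigma(\la)>0$ for all $\la>0$, and so $N\le0$.
\end{lemma}

{\bf Proof.} Let $T(\la)w=\sigma w$, where $w=\phi+\la w_1+\O(\la^2)$ is normalized by $w|_{X=0}=\phi(0)$. Pairing with $\phi$ and using (\ref{d:Q}) gives
\begin{equation}\label{e:pair}
\langle T(\la)w,\phi\rangle=\la M+\la^2\int(gw_1+g_2\phi)\phi\,dX+\O(\la^3).
\end{equation}
Since $M=0$, it follows that $\sigma=\O(\la^2)$. The terms of order $\la$ in the equation then read $T(0)w_1+g\phi=0$. So $w_1=-v_1$, and the integral in (\ref{e:pair}) equals $-N$ by (\ref{d:N}).

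Under (S), $\sigma'>0$ for small $\la>0$ and at every positive zero of $\sigma$. So $\sigma$ starts out positive and cannot have a first positive zero. \hfill$\Box$

A family of slow pulses is \emph{nearly heteroclinic} if, as $\eps\to0$, we have $\mu\to\mu_*$ and, after a translation, $v(X)=v_*(\ell-|X|)+o(1)$ uniformly in $X$, with $\ell\to\infty$.

\begin{corollary}\label{c:II}
Under {\rm(S)} the hypotheses of {\rm(II)} are never met, so {\rm(II)} holds vacuously. In fact, under {\rm(S)} nearly heteroclinic pulses have a positive eigenvalue that tends to $0$ with $\eps$.
\end{corollary}

The second statement makes the first independent of any formula for the small eigenvalues: they cannot all be stable.

{\bf Proof.} Assertion (II) requires $N>0$, which Lemma \ref{l:slope} excludes. Next, suppose that the eigenvalue of Theorem \ref{t:pulses} tends to $\la_0>0$ along a sequence $\eps\to0$. Rescale $\psi_\la$ to have maximum 1. At the maximum we have $r\le0$, so by (\ref{e:ends}) it lies within $\O(1)$ of $\pm\ell$. After a translation and possibly a reflection, a subsequence converges locally to a bounded solution $w\ne0$ of $T(\la_0)w=0$. By (\ref{e:ends}), $w\in H^2$. This contradicts $\sigma(\la_0)>0$. \hfill$\Box$

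\subsection{The stability of the traveling fronts}

\begin{theorem}\label{t:fronts}
Let $Z$ be a slow front, let $N\neq0$ and let $\eps$ be sufficiently small.

{\bf (i)} There is a $\delta>0$, independent of $\eps$, such that the spectrum in $|\la|\le\delta$ consists of $0$ and the real eigenvalue
\[
\lahe=\eps\,\frac{\tilde\mu_1+2c_0M_{2cc}}{N}+\O(\eps^2)=\pm\,\eps\,\frac{\sqrt{\tilde\mu_1^2-4M_{2cc}M_2}}{N}+\O(\eps^2).
\]
{\bf (ii)} If {\rm(S)} and {\rm(C)} hold, there is no further spectrum in $\re\la\ge0$. So the front is stable if $\lahe<0$ and unstable if $\lahe>0$.

{\bf (iii)} If $T(\la_0)$ has a kernel for some $\la_0$ with $\re\la_0>0$, then the front is unstable. This is always the case if $N>0$.
\end{theorem}

{\bf Proof.} We apply Lemma \ref{l:border} to $K=\L$. By Lemma \ref{l:front}, $\eta=\O(\eps)$.

{\bf (i)} Let $(Y(\la),E(\la))$ solve
\begin{equation}\label{d:E}
(\la\Theta-\L)Y=E\,\Xi,\qquad y_2|_{X=0}=v'(0)\neq0.
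\end{equation}
If $E(\la)=0$, then $Y(\la)$ is an eigenfunction. If $E(\la)\ne0$, the unique solvability of (\ref{e:border}) shows that $\la\Theta-\L$ is invertible. Since $\L Z'=0$, we have $Y(0)=Z'$ and $E(0)=0$.

Differentiating (\ref{d:E}) at $\la=0$ gives $\Theta Z'-\L\,\partial_\la Y=E'(0)\,\Xi$. We subtract (\ref{e:speed}) and obtain
\[
-\L(\partial_\la Y+\zeta)-\bigl(E'(0)-\eps P'(c_0)\bigr)\Xi=\O(\eps^2).
\]
The second component of $\partial_\la Y+\zeta$ vanishes at $X=0$, so (\ref{e:est}) yields
\begin{equation}\label{e:Evans}
E'(0)=\eps P'(c_0)+\O(\eps^2).
\end{equation}

By the proof of Lemma \ref{l:border}, $E=E_0+\O(\eps)$ on $|\la|\le2\delta$, where $E_0$ is defined by $T(\la)w=E_0\chi$ and $w|_{X=0}=\phi(0)$. Now $E_0=\langle T(\la)w,\phi\rangle$. As before, (\ref{e:pair}) first gives $E_0=\O(\la^2)$, then $w_1=-v_1$, and then $E_0=-N\la^2+\O(\la^3)$.

We decrease $\delta$ so that $|E_0+N\la^2|\le\frac12|N\la^2|$ for $|\la|\le\delta$. By Rouch\'e's theorem, $E(\la)/\la$ has exactly one zero $\lahe$ in this disc, and $\lahe=\O(\eps)$. The zero is real because $E$ is real for real $\la$. Taylor's formula gives $0=E'(0)-N\lahe+\O(\eps^2)$. With (\ref{e:Evans}) this is the first expression for $\lahe$, and the second follows from $P(c_0)=0$.

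{\bf (ii)} The operator $\Theta^{-1}\L$ is a uniformly bounded perturbation of the Fourier multiplier
\[
\diag(-\eps^2k^2/\tau+i\eps ck,\ -k^2+i\eps ck).
\]
Its entries lie in a region $(\im z)^2\le-C\re z$ that does not depend on $\eps$. So the spectrum in $\re\la\ge0$ lies in a fixed disc $|\la|\le\Lambda_1$. On the compact set $\{\re\la\ge0,\ \delta\le|\la|\le\Lambda_1\}$, the operator $T(\la)$ is injective by Lemma \ref{l:slope} and (C), and of index 0 by (\ref{e:ends}). Hence it is invertible there, and by Lemma \ref{l:border}(i) so are $T_\eps(\la)$ and $\la\Theta-\L$.

{\bf (iii)} By Remark \ref{r:tools}(c), $T$ is invertible on the boundary of a small closed disc around $\la_0$ in $\re\la>0$. So $T_\eps^{-1}$ is uniformly bounded on that circle. If $T_\eps$ were invertible on the whole disc for a sequence $\eps\to0$, the maximum modulus principle would bound $T_\eps(\la_0)^{-1}$. This is impossible, because $T_\eps(\la_0)w\to0$ for $w\in\ker T(\la_0)$. Thus the disc contains spectrum, which is an eigenvalue since $T_\eps$ has index 0. If $N>0$, then $\sigma$ starts out negative and therefore has a positive zero $\la_0$. \hfill$\Box$

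\subsection{A stable front and a counterexample}

\begin{theorem}\label{t:examples}
Consider systems that satisfy {\rm(A1)}, {\rm(A2)}, {\rm(S)}, $\nabla M(\mu_*)\ne0$ and $N\neq0$, and that have a slow front with $c_0=1$ and $\lahe<0$.

{\bf (i)} There is such a system for which {\rm(C)} holds, so that the front is stable.

{\bf (ii)} There is such a system for which all slow fronts are unstable.
\end{theorem}

{\bf Proof.} Let $\phi=\sech^{1/3}X$ and $v_*=\int_0^X\phi$, and define $W$ by $W(v_*)=\frac12\phi^2$. Near $X=\pm\infty$, both $v_*$ and $\phi$ are analytic functions of $e^{-|X|/3}$, the first with nonzero derivative. So $W$ extends to a smooth double well with equal depths, and
\[
T(0)=-\partial^2+\tfrac19-\tfrac49\sech^2X.
\]
For smooth functions $a\ge1$ and $b$, and $\mu=(\nu_1,\nu_2)$, take
\[
F=a(V)(V-U),\qquad G=-W'(V)+\Bigl(\frac{b(V)}{\tau}+\nu_1\Bigr)(U-V)+\nu_2(U-V)^2 .
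\]
Then (A1) holds with $f(v)=v$, and $\partial_{\nu_1}M=\tau\int\phi^2/a>0$. We take $\mu_*=(0,\nu_2)$. With $\rho=\tau\la$,
\[
T(\la)=T(0)+\frac{q}{\tau},\qquad q(X,\rho)=\rho+\frac{\rho\,b(v_*)}{\rho+a(v_*)} .
\]
Suppose that $a,b,\tau$ have been chosen such that $M(\mu_*)=0$ and $N<0$. The parameter $\nu_2$ affects neither $T$ nor $M_2$. Since $u_1-v_1=\tau\phi/a$, it adds $\nu_2\tau^2\int\phi^3/a^2$ to $M_{2cc}$. So we can arrange that $M_{2cc}>|M_2|$ and $\tilde\mu_1=-M_{2cc}-M_2$. Then $P(1)=0<P'(1)$, and Lemma \ref{l:front}(ii) and Theorem \ref{t:fronts}(i) give a front with $c_0=1$ and $\lahe<0$. It remains to choose $a$, $b$ and $\tau$.

{\bf (i)} Take $a=\tau=1$ and $b=-1$. Then $F_u+\tau G_v=-\frac19$ at $\oZ_\pm$, and $T(\la)=T(0)+\la^2/(1+\la)$. This gives $M=0$, $N=-\|\phi\|^2$ and (S). A kernel requires $\la^2+k\la+k=0$ for some $k\ge0$, so (C) holds.

{\bf (ii)} We start from an increasing function with zeros at $e^{\pm i\pi/3}$, namely
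\[
\Pi(\rho)=\frac{\rho^2(\rho^2-\rho+1)}{(\rho+1)(\rho+2)(\rho+3)}=\rho+\sum_{j=1}^3\frac{b_j\rho}{\rho+j},\qquad (b_1,b_2,b_3)=(-\tfrac32,14,-\tfrac{39}2).
\]
In fact $\Pi'(\rho)/\rho>0$ on $[0,\infty)$. To see this, note that $\Pi''(0)=\frac13$ and that
\[
\frac{\rho\,\Pi'}{\Pi}=2+\frac{2\rho^2-\rho}{\rho^2-\rho+1}-\sum_{j=1}^3\frac{\rho}{\rho+j}
\]
is at least $2-\frac16-\frac{13}{12}$ on $(0,1]$ and exceeds $2+1-3$ on $[1,\infty)$.

Choose three disjoint compact intervals $I_j\subset(\oV_-,\oV_+)$. Let $a=j$ on $I_j$, and let $b$ be supported in their union, with $\int_{v_*\in I_j}b(v_*)\phi^2\,dX=b_j\|\phi\|^2$. Then (A2) holds for every $\tau$, and $\langle q\phi,\phi\rangle=\Pi(\rho)\|\phi\|^2$. In particular $M=\Pi'(0)\|\phi\|^2=0$.

Now let $\tau$ be large; it is fixed before $\eps\to0$. By first order perturbation theory, $T(0)+q/\tau$ has a simple eigenvalue $\Pi_\tau(\rho)/\tau$ near $0$. On any given compact subset of $\re\rho>-1$, the function $\Pi_\tau$ is analytic and $\Pi_\tau=\Pi+\O(1/\tau)$. By Rouch\'e's theorem it has a zero near $e^{i\pi/3}$. Lemma \ref{l:slope} gives $N=-\frac12\tau\|\phi\|^2\Pi_\tau''(0)<0$. So all slow fronts are unstable by Theorem \ref{t:fronts}(iii).

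We finally verify (S). For $\rho\ge0$, the essential spectrum of $T(\rho/\tau)$ starts at $\frac19+\rho/\tau$. After subtracting this constant, the potential is
\[
-\tfrac49\sech^2X+\frac{\rho\,b}{\tau(\rho+a)}\ \ge\ -\frac1{4X^2}.
\]
The inequality holds because $\cosh^2X\ge2X^2$, while the second term has compact support and is $\O(1/\tau)$ uniformly in $\rho\geq0$. By Hardy's inequality, the corresponding form is nonnegative on the functions that vanish at $X=0$, a subspace of codimension 1. So the only eigenvalue curve is $\la_0^*(\rho)=(\rho-\Pi_\tau(\rho))/\tau$, and (S) says that $\Pi_\tau'(0)=0$ and $\Pi_\tau'>0$ on $(0,\infty)$.

Now $\Pi_\tau'(\rho)$ is the mean of $\partial_\rho q=1+ab/(\rho+a)^2$ against the square of the normalized eigenfunction. It therefore vanishes at $\rho=0$, and it is positive beyond some $\rho_1$ that does not depend on $\tau$. On $[0,\rho_1]$, Cauchy's estimates show that $\Pi_\tau'/\rho$ converges uniformly to $\Pi'/\rho>0$. \hfill$\Box$

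\begin{remark}\label{r:literal}\rm
Theorem 3.11 of \cite{Doe} formally also imports the non-degeneracy conditions of the lemmas on pulses. We have not imposed these on (I), since one of them can never hold. It asks that $\nabla M$ and $\nabla\hat N_{1c}$ be linearly independent. Here $\hat N_{1c}=\int\hat J_{1c}\phi\,dX$, and $\hat J_{1c}$ is defined by writing the $\O(\eps)$ part of the eigenvalue problem at $\la=0$ as $-T(0)\bar v_1=c_0\hat J_{1c}$.

For general $\mu$, let $T(0)v_1=g\phi$ with $v_1(-\infty)=0$. By translation invariance, $\hat J_{1c}=-T(0)v_1'$. Put $\alpha=W''(\oV_+)$. As $X\to\infty$, we have $\phi'/\phi\to-\sqrt\alpha$, while $\phi v_1$ and $\phi v_1'$ remain bounded. Integration by parts gives
\[
\hat N_{1c}=\lim_{X\to\infty}(\phi v_1''-\phi'v_1')=\sqrt{\alpha}\lim_{X\to\infty}(\phi v_1'-\phi'v_1)=-\sqrt{\alpha}\,M .
\]
So the two gradients are parallel at $\mu_*$. If the condition is imposed on both parts, this identity proves the whole theorem, vacuously. If it is imposed only on the pulses that it concerns, Theorems \ref{t:fronts} and \ref{t:examples} give the correct form of (I).
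\end{remark}

\section{Discussion}

\subsection{Observations}

{\bf The two corrections.} In \cite{Doe}, non-real eigenvalues are excluded by a homotopy along which no two real eigenvalues collide. However, a conjugate pair can also enter the right half-plane through the imaginary axis. This is why (C) is needed. For pulses, the small and the $\O(1)$ eigenvalues are controlled there by separate hypotheses, $N>0$ and (S). Lemma \ref{l:slope} shows that these prescribe opposite signs for the same number. We have neither used nor rederived the expansions of the four small eigenvalues of a pulse, since by Theorem \ref{t:pulses} they cannot lead to stability.

{\bf Standing patterns.} Theorem \ref{t:pulses} contains the instability results in Theorems 3.3 and 3.7(ii) of \cite{Doe}, and it rules out the stable standing pulses of Corollary 3.12 there. The results on standing fronts with $M\ne0$, Theorem 3.7(i), are correct and follow from the proof of Theorem \ref{t:fronts}. Indeed, now $E_0=M\la+\O(\la^2)$, so $0$ is the only small eigenvalue. If $M<0$, then $\sigma$ has a positive zero and the front is unstable. If instead $\tau F_vG_u\ge-\kappa^2$, then
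\[
1+\frac{\tau F_vG_u}{|\tau\la-F_u|^2}>0\qquad\text{for }\re\la\ge0.
\]
This expression equals $\partial_\la Q$ for real $\la$ and $\im Q/\im\la$ for non-real $\la$. Hence $M>0$, and $\langle T(\la)w,w\rangle\ne0$ whenever $w\ne0$, $\la\ne0$ and $\re\la\ge0$. So the front is stable. This last step is the Herglotz argument of \cite{BBR}.

\subsection{Projects}

The criterion just given forces $M>0$, so it does not apply to traveling fronts. A condition on $F$ and $G$ that implies (C), allows $M=0$ and can be checked in the ecosystem models that motivate \cite{Doe} would be useful. As for pulses, Theorem \ref{t:pulses} shows that a stable one must either leave the slow manifold or travel with a speed that is unbounded as $\eps\to0$. We have not studied either case.

\end{document}
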